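# The possible sizes of $h$-fold sumsets, uniformly in $h$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal R(h,k)$ be the set of sizes $|hA|$ of $h$-fold sumsets of $k$-element sets $A\subset\mathbb Z$. We prove that there is an absolute constant $k_0$ such that, for all $k\ge k_0$ and **all** $h$, every integer between the trivial bounds belongs to $\mathcal R(h,k)$, with at most $\binom{h-1}{2}$ exceptions, all in an explicit set. This proves Rajagopal's conjecture for all but finitely many pairs $(h,k)$. It also gives $|\mathcal R(h,k)|\sim h^{k-1}/(k-1)!$ for each fixed $k\ge k_0$, where Nathanson had proposed $o(h^{k-1})$.

## 1. Introduction

Intervals $[a,b]$ consist of integers, and $hA$ is the set of sums of $h$ not necessarily distinct elements of $A$. Nathanson [6] posed the problem of determining
$$\mathcal R(h,k)=\{|hA|:A\subset\mathbb Z,\ |A|=k\}\ \subseteq\ I_{h,k}:=\Big[hk-h+1,\ \tbinom{h+k-1}{h}\Big].$$
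Define a set of $\binom{h-1}2$ integers by
$$T_{h,k}=\bigcup_{\ell=0}^{h-3}\big(hk-h+1+\ell h+[1,\,h-2-\ell]\big).$$
Let $\Delta_{h,k}$ be the same union restricted to $\ell\le k-3$. Thus $\Delta_{h,k}=T_{h,k}$ when $h\le k$.

### Previous results

Erdős and Szemerédi [3] noted that $\mathcal R(2,k)=I_{2,k}$. Nathanson [6] determined $\mathcal R(h,3)$, which has only $h$ elements.

Extending work of Tang–Xing [13] and Schinina [11], and using a theorem of Lev [5], Rajagopal [10, Theorem 1.3] showed that $\mathcal R(h,k)\cap\Delta_{h,k}=\emptyset$ for all $h,k$. His main result [10, Theorem 1.4] is that
$$\mathcal R(h,k)=I_{h,k}\setminus\Delta_{h,k}\tag{1}$$
for $k>k_h$, where one can take $k_h=2^{20h^2}$. He conjectured that (1) holds whenever $k>h$, and proved this for $h=3$.

For fixed $k\ge4$ and $h\to\infty$, Nathanson [7, Problem 3] proposed that $|\mathcal R(h,k)|=o(h^{k-1})$. Shin [12] proved that $|\mathcal R(h,4)|\gg h^3$ and that $|\mathcal R(h,k)|\ge h^{k-1-o(1)}$ for all $k\ge4$. This left Nathanson's proposal open for every $k\ge5$.

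### New results

**Theorem 1.** *There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $h\ge1$,*
$$I_{h,k}\setminus T_{h,k}\subseteq\mathcal R(h,k).$$
*In particular, $\mathcal R(h,k)$ contains every integer from $h(h+k-4)+3$ to $\binom{h+k-1}{h}$.*

**Corollary 2.** *For $k\ge k_0$, formula (1) holds if and only if $h\le k+1$. In particular, Rajagopal's conjecture holds for all but finitely many pairs $(h,k)$.*

**Corollary 3.** *For $k\ge k_0$ and all $h$, we have $0\le |I_{h,k}|-|\mathcal R(h,k)|\le\binom{h-1}2$. In particular, $|\mathcal R(h,k)|\sim h^{k-1}/(k-1)!$ as $h\to\infty$ with $k$ fixed.*

The case $k=3$ shows that Theorem 1 needs some lower bound on $k$. Our $k_0$ is effective but very large, and we do not settle the finitely many remaining cases of Rajagopal's conjecture.

### Method

Small values come from numerical semigroups (§2). For a large target $n$, we start with a set whose sumset is too big and impose additive relations until its size is exactly $n$. A relation between two sums of $d$ elements removes about $|(h-d)A|$ sums, so the degrees $d$ can be chosen greedily.

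This requires on the order of $k\log\min(h,k)$ relations, while a $k$-set satisfies at most $k-2$ linearly independent ones. The main new tool, Lemma 9, overcomes this obstacle. It uses a point–line incidence graph to create many relations on few elements. These relations are linearly dependent, but their degrees can be prescribed independently.

All implied constants are absolute.

## 2. Small values

The first lemma is an efficient version of Rajagopal's filling sets.

**Lemma 4.** *Let $p\ge1$ and $1\le d\le\binom{h+p}{h}$. There is $B\subseteq[0,d]$ with $|B|\le800p$ and $hB=[0,hd]$.*

*Proof.* In both cases below we take $B=D\cup(d-D)$, where $0\in D$.

Suppose $h\le100p$. Put $b=\lceil \mathrm e(h+p)/h\rceil$, so that $d<b^h$, and let
$$D=\{ub^i:0\le u<b,\ 0\le i<h\}\cap[0,d].$$
Then $|D|\le hb\le400p$. Write $x\in[0,hd]$ as $id+y$ with $0\le i<h$ and $0\le y\le d$. Let $y'$ be the least multiple of $b^i$ with $y'\ge y$.

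- If $y'\le d$, base-$b$ expansion gives $y'\in(h-i)D$ and $y'-y\in iD$. Hence $x\in(h-i)D+i(d-D)\subseteq hB$.
- If $y'>d$, then $d-y<b^i$, so $d-y\in(i+1)D$. Hence $x\in(i+1)(d-D)\subseteq hB$.

Suppose $h>100p$. Put $b=\lfloor h/(4p)\rfloor$, so that $d<(\mathrm e(1+h/p))^p<b^{2p}$. Let $D=\{0,1,b,\dots,b^{2p-1}\}\cap[0,d]$. Every $y\in[0,d]$ is a sum of at most $2pb\le h/2$ elements of $D$. Adding at most $h/2$ copies of $d$ gives all integers from $0$ to $hd/2$. The symmetry $B=d-B$ gives the rest. ∎

**Proposition 5.** *Let $h\ge72$, $k\ge1000$ and $p=\lfloor k/1000\rfloor$. Every $n\in I_{h,k}\setminus T_{h,k}$ with $n\le\binom{h+p}{h}$ lies in $\mathcal R(h,k)$.*

*Proof.* Write $n=hd+1-g$ with $0\le g<h$. Then $d\le n$, and the condition $n\in I_{h,k}\setminus T_{h,k}$ gives $d\ge g+k-1$.

We first choose an additive semigroup $S\subseteq\mathbb Z_{\ge0}$ that contains $0$ and omits exactly $g$ positive integers. If $g\le14$, take $S=\{0\}\cup[g+1,\infty)$. Otherwise choose $y\in[g-2,g+1]$ such that, modulo 4,
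$$y\equiv1\ \text{ if }d\equiv1,2,\qquad y\equiv2\ \text{ if }d\equiv0,3.$$
The semigroup generated by $4,y,y+1$ is $\{0,y,y+1,2y+1\}+\{0,4,8,\dots\}$. It omits $y-1$ positive integers, and its three smallest positive elements are $4,8,12$. Delete the first $g+1-y$ of these three to obtain $S$.

In both cases $S$ contains $24$, $d-24$, $d-1$, $d$ and every integer $\ge2h$. Put
$$\Gamma=S\cap([0,48]\cup[g-2,g+24]).$$
Every element of $S$ is a nonnegative multiple of 24 plus two elements of $\Gamma$. So every element of $S$ below $6h$ is a sum of at most $2+h/4\le h/2$ elements of $\Gamma$.

Let $d_1=\min(d,4h)$ and $A_0=\Gamma\cup\{d_1,d-24,d-1,d\}$. If $d>4h$, also include $2h+B$ in $A_0$, where $B$ is given by Lemma 4 for $d-2h$. Then $A_0\subseteq S\cap[0,d]$ and $|A_0|\le80+800p\le k$. We claim that every $x\in S\cap[0,hd]$ lies in $hA_0$.

- Suppose $x\le hd_1/2$. Subtract $d_1$ for as long as the result stays at least $2h$. This takes at most $h/2$ steps and leaves an element of $S$ below $6h$.
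- Suppose $x>hd_1/2$ and $d\le4h$. Write $hd-x=id+24i'+i''$ with nonnegative integers $i\le h/2$, $i'\le h/6$ and $i''<24\le h/3$. This shows $x\in h\{0,d-24,d-1,d\}$.
- Suppose $x>hd_1/2$ and $d>4h$. Then $x\in[2h^2,hd]=h(2h+B)$.

Since $|S\cap[0,d]|\ge d+1-g\ge k$, there is a $k$-set $A$ with $A_0\subseteq A\subseteq S\cap[0,d]$. Its sumset $hA=S\cap[0,hd]$ has $hd+1-g=n$ elements. ∎

## 3. Growth functions

We may work with finite nonempty subsets $X$ of any lattice $\mathbb Z^r$, because some homomorphism $\mathbb Z^r\to\mathbb Z$ is injective on both $X$ and $hX$. Put $H_X(t)=|tX|$, with $H_X(0)=1$ and $H_X(t)=0$ for $t<0$. Let $F_X(z)=\sum_tH_X(t)z^t$.

We use two constructions from [10]. The *disjoint union*
$$X\sqcup Y=\{(x,0,1,0):x\in X\}\cup\{(0,y,0,1):y\in Y\}$$
satisfies $F_{X\sqcup Y}=F_XF_Y$. Also, for $m\ge2$, base-$m$ expansion gives
$$F_{\{0,1,m,\dots,m^a\}}(z)=\frac{(1-z^m)^a}{(1-z)^{a+2}}.\tag{2}$$

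Let $P_s$ be the standard basis of $\mathbb Z^s$, so that $F_{P_s}=(1-z)^{-s}$. We say that $Y\sqcup P_s$ has $s$ *free points*. If $|Z|\le s$, to *install* $Z$ is to replace this set by $(Y\sqcup Z)\sqcup P_{s-|Z|}$. This preserves the number of elements, uses $|Z|$ free points, and multiplies the series by $(1-z)^{|Z|}F_Z$.

The upper bound in the next lemma is a weak form of Macaulay's theorem; compare [2].

**Lemma 6.** *If $|X|=k$ and $X$ has at least $f$ free points, then $H=H_X$ satisfies*
$$1+\frac ft\le\frac{H(t)}{H(t-1)}\le1+\frac kt\qquad(t\ge1).\tag{3}$$

*Proof.* Represent each element of $tX$ by its lexicographically least coefficient vector $\alpha\in\mathbb Z_{\ge0}^k$ with coordinate sum $|\alpha|=t$. Lowering a positive coordinate of a chosen vector by one gives a chosen vector $\beta$ for $t-1$. Hence
$$tH(t)=\sum_\alpha\sum_i\alpha_i\le\sum_\beta\sum_i(\beta_i+1)=(t-1+k)H(t-1).$$
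For the lower bound, growth functions are nondecreasing, so $(1-z)^{f+1}F_X$ has coefficients $c_i\ge0$. We have $H(t)=\sum_{i\le t}c_i\binom{t-i+f}{f}$. From $t-1$ to $t$, each term with $i<t$ grows by the factor $1+f/(t-i)\ge1+f/t$. ∎

Let $H$ be a strictly increasing integer sequence with $H(0)=1$. The *greedy expansion* $D=H(j_1)+H(j_2)+\cdots$ of an integer $D\ge0$ takes the largest possible term at each step. We call the $j_i$ its indices and count them with multiplicity.

**Lemma 7.** *Suppose $H$ satisfies the upper bound in (3). A greedy expansion has*

*(a) $O(k\log(J+1))$ indices below $J$, if $1\le J\le3k$;*

*(b) at most $1+5k\log(J_2/J_1)$ indices $j$ with $J_1\le j<J_2$, for integers $1\le J_1\le J_2$;*

*(c) at most $1+k\log\dfrac{\log(J_2/k)}{\log(J_1/k)}$ indices $j$ with $J_1\le j\le J_2$, for reals $3k\le J_1\le J_2$.*

*Proof.* An index $j$ occurs fewer than $H(j+1)/H(j)$ times. For $j<3k$ this is at most $4k/(j+1)$. This proves (a), and shows that such indices contribute at most $4k\log(J_2/J_1)$ to (b).

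Let $j\ge j'\ge3k$ be consecutive indices. Then $H(j')<H(j+1)-H(j)\le(k/j)H(j)$. On the other hand,
$$H(j)/H(j')\le\prod_{j'<t\le j}(1+k/t)\le(j/j')^k.$$
Therefore $\log(j'/k)\le(1-1/k)\log(j/k)$, which proves (c). It also gives $\log j'\le\log j-1/k$, which completes (b). ∎

For $h>2^k$ only, we need a bound in Waring's problem for binomial coefficients.

**Lemma 8.** *For large $k$, every nonnegative integer is a sum of $O(k\log k)$ numbers $\binom{j+k-1}{k-1}$ with $j\ge0$.*

This problem was studied by Nechaev [8], and we claim no novelty for the bound. Since uniformity in $k$ is essential here, the appendix derives it from standard estimates.

## 4. Many relations on few points

**Lemma 9.** *Let $q$ be prime, and let $a,u,R$ be positive integers with $a\ge2qu$. Let $d_1,\dots,d_R\in[2a-u,\,2a-1]$, with repetitions allowed. There is a set $Z$ with*
$$|Z|=6q^2\lceil R/q^3\rceil\le 6R/q+6q^2$$
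*and the following property. If installing $Z$ in a $k$-set changes its growth function from $H$ to $H'$, then for all $t\ge0$,*
$$\Big|H'(t)-H(t)+\sum_{i=1}^RH(t-d_i)\Big|\le k^{2t/a}H(t-2a).\tag{4}$$
*In particular, the left side vanishes for $t<2a$.*

We describe $Z$ by its lattice of relations, a viewpoint also used in [9, 12].

*Proof.* **Construction.** The incidence graph of the points and nonvertical lines of $\mathbb F_q^2$ is $q$-regular, with $2q^2$ vertices and $q^3$ edges. Two lines have at most one common neighbour. Take $\lceil R/q^3\rceil$ disjoint copies, with $\nu$ vertices in total, and keep exactly $R$ edges. If the $i$th edge joins the point $p$ to the line $\ell$, put
$$\lambda_{p\ell}=2a+u-d_i\in[u+1,2u].$$

Let $\mathbb Z^{3\nu}$ have standard basis $x_v,y_v,z_v$, where $v$ runs over the vertices. For points $p$ and lines $\ell$, define
$$\pi_p=z_p+(a-1)x_p-a\,y_p,$$
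$$\pi_\ell=z_\ell+\sum_{p\sim\ell}\lambda_{p\ell}x_p+\Big(a+u-1-\sum_{p\sim\ell}\lambda_{p\ell}\Big)x_\ell-(a+u)y_\ell.$$
These vectors have coordinate sum zero. Since $a\ge2qu$, the coefficient of $x_\ell$ is nonnegative and $\lambda_{p\ell}\le a-1$. Let
$$\Lambda=\Big\{\sum_vc_v\pi_v:\ c_v\in\mathbb Z,\ \sum_vc_v=0\Big\}.$$
The vectors $x_v,y_v,\pi_v$ form a basis of $\mathbb Z^{3\nu}$, so $\mathbb Z^{3\nu}/\Lambda$ is torsion-free. Let $Z$ be the image of the standard basis in this quotient.

**Degrees of relations.** Write a vector of coordinate sum zero as $\xi=\xi^+-\xi^-$, in positive and negative parts, and put $\deg\xi=|\xi^+|=|\xi^-|$. The $y$-coordinates show that, on $\Lambda$,
$$\deg\sum_vc_v\pi_v\ge a\sum_{c_v>0}c_v.\tag{5}$$
So a nonzero vector of $\Lambda$ of degree less than $2a$ has the form $\pi_v-\pi_{v'}$. For $v\ne v'$,
$$\deg(\pi_v-\pi_{v'})=\deg\pi_v+\deg\pi_{v'}-|\min(\pi_v^+,\pi_{v'}^+)|,$$
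where the minimum is coordinatewise. This degree is

- $2a$ for two points;
- at least $2(a+u)-2u=2a$ for two lines;
- $2a+u$ for a nonadjacent point and line;
- $2a+u-\lambda_{p\ell}=d_i$ for the two ends of the $i$th edge.

Thus, up to sign, $\Lambda$ has exactly $R$ nonzero vectors of degree less than $2a$, and their degrees are $d_1,\dots,d_R$. Call these vectors *short* and the other nonzero vectors *long*. No vector has degree 1, so $|Z|=3\nu$.

**Counting sums.** Absorbing the unused free points into $Y$, we compare $Y\sqcup P_{3\nu}$ with $Y\sqcup Z$. The number $H(t)$ counts the objects $(\alpha,y)$ with $\alpha\in\mathbb Z_{\ge0}^{3\nu}$, $|\alpha|\le t$ and $y\in(t-|\alpha|)Y$. The number $H'(t)$ counts their classes under the equivalence $(\alpha,y)\sim(\alpha',y)$ for $\alpha-\alpha'\in\Lambda$.

For nonzero $\xi\in\Lambda$, the unordered pairs of equivalent objects with difference $\pm\xi$ are the pairs $\{(\beta+\xi^+,y),(\beta+\xi^-,y)\}$ with $\beta\ge0$. There are $H(t-\deg\xi)$ of them. So there are exactly $\sum_iH(t-d_i)$ pairs with a short difference.

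By (5), a vector of degree at most $t$ is a sum of $\lfloor t/a\rfloor$ vectors $\pi_v-\pi_{v'}$, with $v=v'$ allowed. There are at most $\nu^{2t/a}\le k^{2t/a}$ such vectors. So there are at most $k^{2t/a}H(t-2a)$ pairs with a long difference.

The parity of $\sum_pc_p$, summed over the points, is a homomorphism $\Lambda\to\mathbb Z/2$ that is nonzero on short vectors. It splits each class into two parts, of sizes $m_1$ and $m_2$, such that every short pair meets both parts. Suppose the class has $\sigma$ short pairs and $\tau$ long pairs. Then $m_1+m_2-1\le\binom{m_1+m_2}2=\sigma+\tau$, and
$$\sigma-(m_1+m_2-1)\le(m_1-1)(m_2-1)\le\tbinom{m_1}2+\tbinom{m_2}2\le\tau.$$
Hence $|m_1+m_2-1-\sigma|\le\tau$. The sum of $m_1+m_2-1$ over all classes is $H(t)-H'(t)$, and (4) follows. ∎

## 5. Large values

**Proposition 10.** *Let $f=\lfloor k/10^4\rfloor$. If $\mu=\min(h,k)$ exceeds an absolute constant, then every integer $n$ with $\binom{h+10f}{h}\le n\le\binom{h+k-1}{h}$ lies in $\mathcal R(h,k)$.*

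*Proof.* Choose a prime $q$ with $\mu^{1/10}\le q\le2\mu^{1/10}$, and put
$$w=\lfloor h/q^2\rfloor\ge\frac h{2q^2},\qquad J_0=h-12qw\ge \frac h2.$$

We start from a $k$-set with at least $2f$ free points and make a sequence of installations. At each stage $H$ is the current growth function and $E=H(h)-n\ge0$ is the *excess*. Primes denote values after an installation. The goal is $E=0$.

We will show that, as long as at least $f$ free points remain, the total number requested, including the next installation, is
$$O\big(k(\log\mu)/q+q^4\big).\tag{6}$$
For large $\mu$ this is less than $f$. By induction, every installation is therefore possible, and (3) holds throughout.

We record one consequence of (3):
$$H(t)\ge k^{2q}H(t-w)\qquad(0\le t\le h).\tag{7}$$
Indeed, $H(t)\ge(1+f/h)^wH(t-w)$. If $k\le h^2$, then $h\log(1+f/h)\gg\mu$ and $\log k\le2\log\mu$. If $k>h^2$, then $\log(1+f/h)\ge\frac13\log k$. In both cases $h\log(1+f/h)\ge\mu^{1/2}\log k\ge4q^3\log k$, which gives (7).

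### Step 0: the starting set

For $2f\le s\le k-2$, let $H_s$ be the growth function of $Y_s\sqcup P_s$, where
$$\begin{aligned}
m&=1,& Y_s&=[0,k-s-1]&&\text{if }h\le2^k,\\
m&=\lceil h^{f/k}\rceil,& Y_s&=\{0,1,m,\dots,m^{k-s-2}\}&&\text{if }h>2^k.
\end{aligned}$$
In both cases $m\le w$ and $H_{k-2}(h)=\binom{h+k-1}h\ge n$.

We claim that $H_{2f}(h)<n$. Put $N=\binom{h+2f+1}{h}$. Then
$$n/N\ge\prod_{i=2f+2}^{10f}\Big(1+\frac hi\Big)\ge\Big(1+\frac h{10f}\Big)^{7f}.$$
If $h\le2^k$, the right side is at least exponential in $\mu$, while $H_{2f}(h)/N\le1+kh/(h+2f+1)=O(\mu)$. If $h>2^k$, the right side exceeds $h^{3f}$, while (2) gives $H_{2f}(h)/N\le m^k\le h^{f+1}$. This proves the claim.

Start from $Y_s\sqcup P_s$, where $s>2f$ is least with $H_s(h)\ge n$. We have
$$n>H_{s-1}(h)\ge H_s(h)-H_s(h-m).$$
In the first case this follows from $Y_{s-1}\supset Y_s$, and in the second from (2). So initially $E<H(h-m)$. Moreover,
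$$H(t)=\tbinom{t+k-1}{k-1}\qquad(0\le t<m).\tag{8}$$
The installations in Steps 1 and 2 change $H(t)$ only for $t\ge m$, so they preserve (8).

### Step 1: reaching $E<H(J_0)$

While $E\ge H(J_0)$, define $j$ by $H(j)\le E<H(j+1)$ and install $\{0,1,h-j\}$. Initially $h-j\ge m+1\ge2$. By (2), $H'(t)=H(t)-H(t-h+j)$. Hence $E'=E-H(j)\ge0$, and
$$H'(j+1)-E'\ge\big(H(j+1)-E\big)+\big(H(j)-H(j-1)\big)>0.\tag{9}$$
Thus $j$ never increases. Also $j\ge J_0\ge h/2$. We show that there are $O(k/q)$ installations.

Suppose $h\le k$. By (9) and (3), an installation with index $j$ increases the quantity $(H(j+1)-E)/H(j+1)\in(0,1]$ by at least
$$\frac{H(j)-H(j-1)}{H(j+1)}\ge\frac f{f+j}\cdot\frac{j+1}{j+1+k}\gg\frac hk.$$
So each of the at most $12qw\le12h/q$ possible indices is used $O(k/h)$ times.

Suppose $h>k$. By (3), $H(j)>E(j+1)/(j+1+k)$, so $E'\le E/(1+h/(2k))$. Initially
$$E<H(h-1)\le\frac hf\big(H(h)-H(h-1)\big)<\frac hf\,n.$$
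Before each installation,
$$E\ge H(J_0)\ge(1+2k/h)^{-12qw}H(h)\ge n\exp(-24k/q).$$
The number of installations is therefore at most
$$1+\frac{\log(h/f)+24k/q}{\log(1+h/(2k))}=O(k/q).$$

Each installation uses three free points, so Step 1 uses $O(k/q)$ in all.

### Step 2: reaching $E<H(3w-1)$

Suppose $0\le E<H(J)$, where $3w\le J\le J_0$. We arrange the same inequality with $J-w$ in place of $J$. If $E<H(J-w)$, there is nothing to do.

Otherwise, expand $E-H(J-2w)$ greedily and keep only the indices that are at least $J-2w$. This gives
$$E=\sum_{i=1}^RH(j_i)+E_0,\qquad J-2w\le j_i<J,\qquad H(J-2w)\le E_0<2H(J-2w).$$
Apply Lemma 9 with
$$d_i=h-j_i,\qquad u=3w,\qquad a=\lceil(h-J+3w)/2\rceil\ge6qw,$$
and install the resulting set. Here $2h/a\le q$. By (7), the error in (4) at $t=h$ is at most $k^qH(J-3w)\le H(J-2w)$. Therefore
$$0\le E'<3H(J-2w).$$
Now use (4) at $t=J-w$. We have $R\le qk\le k^2$, and $2a$ and all the $d_i$ are at least $w$. Hence
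$$H'(J-w)\ge(k^{2q}-k^2-k^q)H(J-2w)\ge3H(J-2w)>E',$$
as required.

Do this for $J=J_0,J_0-w,\dots$ until $J<3w$. There are at most $h/w\le2q^2$ rounds. By Lemma 7(b), a round has $R\le1+5k\log(J/(J-2w))$. These bounds telescope, so the values of $R$ sum to $O(q^2+k\log q)$. By Lemma 9, Step 2 uses $O(k(\log q)/q+q^4)$ free points.

### Step 3: reaching $E=0$

We claim that
$$E=\sum_{i=1}^RH(j_i),\qquad 0\le j_i\le3w-2,\qquad R=O(k\log\mu).\tag{10}$$

If $h\le2^k$, use the greedy expansion. By Lemma 7(a), it has $O(k\log\mu)$ indices below $\min(h,3k)$. Other indices occur only if $h>3k$, in which case $\mu=k$. By Lemma 7(c), they number at most $1+k\log\log h=O(k\log k)$.

If $h>2^k$, then $\mu=k$ and $m\ge2^f\ge k^2$, so $\log(m/k)\gg\log h$. By Lemma 7(c), the greedy expansion has $O(k)$ indices $\ge m$. Its other terms sum to less than $H(m)\le\binom{m+k-1}{k-1}$. Rewrite their sum using Lemma 8. The resulting $O(k\log k)$ binomial coefficients have $j<m$, so they equal $H(j)$ by (8). This proves (10).

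If $E>0$, apply Lemma 9 with $d_i=h-j_i$, $u=3w$ and $a=\lceil(h+1)/2\rceil\ge6qw$. Since $2a>h$, there is no error in (4) at $t=h$. Installing the resulting set gives $H'(h)=H(h)-E=n$.

This step uses $O(k(\log\mu)/q+q^2)$ free points. That establishes (6) and completes the proof. ∎

## 6. Proofs of the main results

*Proof of Theorem 1.* We have $10\lfloor k/10^4\rfloor\le\lfloor k/1000\rfloor$. So Propositions 5 and 10 together cover $I_{h,k}\setminus T_{h,k}$ whenever $h,k\ge\mu_0$, for some absolute constant $\mu_0$. For each of the finitely many $h<\mu_0$, Rajagopal's theorem (1) applies once $k>k_h$. Take $k_0$ larger than $\mu_0$ and all these $k_h$. The last assertion holds because $\max T_{h,k}=h(h+k-4)+2$ for $h\ge3$, and $T_{h,k}$ is empty for $h\le2$. ∎

Corollary 3 follows at once.

*Proof of Corollary 2.* Recall that $\mathcal R(h,k)$ always avoids $\Delta_{h,k}$. For $h\le k$ we have $T_{h,k}=\Delta_{h,k}$, so Theorem 1 gives (1).

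For $h=k+1$, the only element of $T_{h,k}\setminus\Delta_{h,k}$ is $h(2k-3)+2$. It is attained by $A=[0,k-2]\cup\{2k-2\}$, since
$$|hA|=1+\sum_{t=1}^h\min\{2k-2,\ t(k-2)+1\}=h(2k-2)+1-k.$$

For $h\ge k+2$, the integer $h(2k-3)+2\in I_{h,k}\setminus\Delta_{h,k}$ is not attained, by [10, §5.2]. ∎

## Appendix: proof of Lemma 8

We follow Vinogradov's approach to Waring's problem. Notation here is local. Let $k$ be large, $r=k-1$ and $e(x)=\exp(2\pi ix)$. We use two classical estimates.

**(V)** Let $J_{s,r}(P)$ count the solutions in $[1,P]$ of $\sum_{i\le s}x_i^l=\sum_{i\le s}y_i^l$ for $1\le l\le r$. Vinogradov's mean value theorem [4, Ch. VI] states that, for $s\ge r\tau$,
$$J_{s,r}(P)\le(r\tau)^{6r\tau}(2r)^{4r(r+1)\tau}P^{2s-\frac{r(r+1)}2(1-(1-1/r)^\tau)}.$$
Taking $\tau=\lceil3r\log r\rceil$ and $s=r\tau\le k^3$ gives $J_{s,r}(P)\le\exp(k^5)P^{2s-r(r+1)/2+1/100}$.

**(C)** Let $p\ge(r-1)^{2r/(r-2)}$ be prime, and let $G\in\mathbb Z[x]$ have degree $r$, with nonconstant coefficients not all divisible by $p$. Then $|\sum_{x\bmod p^l}e(G(x)/p^l)|\le p^{l(1-1/r)}$ (Chen [1]).

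**Reduction.** Put $\varphi(x)=x(x+1)\cdots(x+r-1)/r!$. Call an integer *cheap* if it is a sum of $O(k\log k)$ values of $\varphi$ at nonnegative integers. We will add only boundedly many cheap numbers. Lemma 7 applies to $H(j)=\varphi(j+1)=\binom{j+k-1}{k-1}$, and shows that every $D\le\exp(k^{20})$ is cheap.

Let $W=(k^3)!$ and $W'=W/r$. Then $\varphi(Wx)=W'\psi(x)$, where
$$\psi(x)=x\prod_{i=1}^{r-1}(1+Wx/i)\in\mathbb Z[x],\qquad\psi(1)\le\exp(k^5).$$
Remainders modulo $W'$ are cheap, so it suffices to show that $W'N$ is cheap for $N\ge\exp(k^{19})$. Let $P$ be the largest integer with $2k\psi(P)\le N$, and put $L=\psi(P)$. Then
$$\log P\ge k^{10},\qquad L\le\exp(k^5)P^r,\qquad W'L\le P^k,\qquad 2kL\le N\le(2k+1)L.$$

For $0\le Y<L$, the greedy expansion of $W'Y$ has $O(k\log k)$ indices $\ge J_1=3kP^{k^{-9}}$, by Lemma 7(c). The other terms sum to at most $(J_1+2)^k\le P^{k^{-7}}$. Discard them and round up to a multiple of $W'$. This gives an integer $\eta(Y)\ge0$ such that $W'\eta(Y)$ is cheap and $0\le Y-\eta(Y)\le P^{k^{-7}}$.

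With $t=4k$, it now suffices to solve
$$N=\psi(x_1)+\dots+\psi(x_t)+\eta(Y)+\eta(Y').$$
The weights $\omega_x=(\psi(x+1)-\psi(x))/L$, for $0\le x<P$, are increasing, are at most $k/P$, and sum to 1. Put
$$F(\alpha)=\sum_{x}\omega_xe(\alpha\psi(x)),\qquad U(\alpha)=\frac1L\sum_{Y}e(\alpha Y),\qquad G(\alpha)=\frac1L\sum_{Y}e(\alpha\eta(Y)).$$
We must show that $\int_0^1F^tG^2e(-N\alpha)\,d\alpha\ne0$.

A sum of $t$ independent uniform variables on $[0,L-1]$ is symmetric and unimodal, and takes at most $tL$ values. By the Berry–Esseen theorem, it exceeds its mean by at least $2L$ with probability at least $1/4$. So each integer within $2L$ of the mean has probability at least $1/(4tL)$. Hence $\int_0^1U^tG^2e(-N\alpha)\,d\alpha\ge1/(4tL)$, and it is enough to prove
$$\int_0^1|F^t-U^t|\,|G|^2\,d\alpha=O(k^{-3}/L).\tag{11}$$

**Major arcs.** Let $Q=P^{1/6}$. The major arcs consist of the points $\alpha=a/q+\beta$ modulo 1 with $(a,q)=1$, $q\le Q$ and $|\beta|\le Q/L$. Their total measure is at most $2Q^3/L$.

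Put $S(q,a)=q^{-1}\sum_{x\bmod q}e(a\psi(x)/q)$. On a major arc, the sequence $\omega_xe(\beta\psi(x))$ has maximum and total variation $O(kQ/P)$, and its sum is $U(\beta)+O(kQ/P)$. Partial summation gives
$$F(\alpha)=S(q,a)U(\beta)+O(kQ^2/P).$$
These errors contribute $O(k^2Q^5/(PL))$ to (11).

For primes $p\le k^3$, we have $\psi(x)\equiv x\pmod p$ coefficientwise, so $\psi$ permutes the residues modulo every power of $p$. By the Chinese remainder theorem and (C), $S(q,a)=0$ for $1<q\le k^3$, and $|S(q,a)|\le q^{-1/r}$ for all $q$. Since $\int_0^1|U|^2=1/L$, the main terms with $q>1$ contribute at most $L^{-1}\sum_{q>k^3}q^{-3}$. Off the arc with $q=1$ we have $|U|\le1/Q$, so $|U|^t$ contributes at most $1/(QL)$ there. All these contributions are $O(k^{-3}/L)$.

**Minor arcs.** Let $\alpha$ lie outside the major arcs. Put $M=\lfloor P^{1/30}\rfloor$ and $\theta=rc\alpha$, where $c$ is the leading coefficient of $\psi$.

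There are $M$ integers $y$ with $0\le y\le P/M$ for which the points $\theta y$ are $P^{1-r}$-separated modulo 1. Indeed, if $0,\dots,M-1$ fail, then $\theta y_0\equiv\delta\pmod 1$ for some $1\le y_0<M$ and $|\delta|<P^{1-r}$. Since $rcy_0\le Q$ and $\alpha$ is not in a major arc, $|\delta|>Q/L\ge M^4P^{-r}$. The integers $iy_0\lfloor P/M^3\rfloor$ with $0\le i<M$ then work.

Put $\varepsilon=P^{-k^{-4}}$, and suppose $|\sum_{0\le x<X}e(\alpha\psi(x))|\ge8\varepsilon P$ for some $X\le P$. Replacing $x$ by $x+y$, for a chosen $y$, changes this sum by at most $2P/M\le2\varepsilon P$. Hence
$$\Big|\sum_{0\le x<X}e(\gamma_1x+\dots+\gamma_rx^r)\Big|\ge\varepsilon P$$
on the box with sides $\varepsilon P^{-i}/r$, for $1\le i\le r$, centred at the nonconstant coefficients of $\alpha\psi(x+y)$. The coefficient of $x^{r-1}$ is $\theta y$ plus a constant, so these $M$ boxes are disjoint modulo 1. Integrating the $2s$th power and applying (V) gives
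$$M\varepsilon^{2s+r}r^{-r}\le\exp(k^5)P^{1/100}.$$
This is false, since $\varepsilon^{2s+r}\ge P^{-3/k}$ and $\log P\ge k^{10}$.

Partial summation now gives $|F(\alpha)|\le16k\varepsilon$. Since $\int_0^1|G|^2\le2P^{k^{-7}}/L$, the minor arcs contribute $O(k^{-3}/L)$ to (11). This proves (11) and the lemma. ∎
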